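\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theoremA}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S_{T_0}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\div}{\mathop{\rm div}\nolimits}

\title[A short proof of the LDP for periodic Markov chains]{A short proof of level 2.5 large deviations for Markov chains with time periodic rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

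\begin{document}

\begin{abstract}
We give a short proof of the large deviation principle of Bertini, Chetrite, Faggionato and Gabrielli for the extended empirical measure and flow of a finite Markov chain with time periodic rates. A change of variables, supplied by the Perron--Frobenius eigenvector of a finite matrix, identifies the rate functional as a Legendre transform. Both bounds then follow from Chebyshev's inequality. No ergodic theorem and no regularization of measures and flows is needed. The rates are only required to be integrable, and they may vanish during part of the period.

\medskip

\noindent{\em Keywords}: periodically driven Markov chain, level 2.5 large deviations, empirical flow, Perron--Frobenius theorem.

\medskip

\noindent{\em AMS 2020 Subject Classification}: 60F10, 60J27, 82C05.
\end{abstract}

\maketitle

\section{Introduction}

Molecular pumps and small heat engines are run by external protocols that repeat in time. A standard model for them is a Markov chain on a finite set $V$ whose jump rates $r(y,z;t)$ have a period $T_0$. Work, heat and entropy production over $n$ periods can be read off from the extended empirical measure $\mu^{(n)}$ and flow $Q^{(n)}$, which record occupation times and jumps together with the time modulo $T_0$. Bertini, Chetrite, Faggionato and Gabrielli \cite[Thm.~2]{BCFG} proved a large deviation principle (LDP) for this pair. When $(\mu,Q)$ solves the continuity equation, the rate functional $I(\mu,Q)$ is the relative entropy of $Q$ with respect to $Q^\mu(y,z,dt):=\mu(y,dt)r(y,z;t)$. Results of this kind are said to be of level 2.5; for time homogeneous chains see \cite{BFG}.

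We give here a short proof of this theorem, under weaker assumptions on the rates (cf.\ Theorem \ref{main}). The exponential moments of an observable $\mu^{(n)}(f)+Q^{(n)}(g)$ are given by the powers of a nonnegative $V\times V$ matrix, with principal eigenvalue $e^{\lambda(f,g)}$. The principal eigenvector produces a periodic function $\phi$ such that, with $F:=g+\nabla\phi$,
\begin{equation}\label{key}
\mu(f)+Q(g)-\lambda(f,g)=\bigl[Q(F)-Q^\mu(e^F-1)\bigr]-\bigl[\mu(\partial_t\phi)+Q(\nabla\phi)\bigr]\,.
\end{equation}
Every pair $(\phi,F)$ arises in this way. Hence the Legendre transform of $\lambda$ splits into two independent suprema: the one over $F$ gives the relative entropy, and the one over $\phi$ imposes the continuity equation. Once we know that $I$ is the Legendre transform of $\lambda$, the upper bound follows from a finite covering, and the lower bound from a minimization in finitely many variables.

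The proof in \cite[Secs.~7--9]{BCFG} is the only complete one that we know. Its lower bound constructs a new chain for which a given pair $(\mu,Q)$ is typical. This calls for an ergodic theorem on path space, a uniqueness result for periodic steady states, a relative entropy criterion, and two successive approximations of $(\mu,Q)$ by more regular pairs. Its upper bound uses a graphical construction, the almost everywhere continuity of the rates and a minimax lemma. None of these steps occurs below. Beyond basic real analysis, the proof of Theorem \ref{main} quotes only the Perron--Frobenius theorem. In particular, it quotes no theorem on large deviations.

The ingredients have the following history. Barato and Chetrite \cite[Sec.~4.2]{BC1} derived the level 2.5 functional of a time homogeneous jump process from a principal eigenvalue, formally, assuming a functional G\"artner--Ellis theorem. Our proof is a rigorous periodic version of their spectral method. For continuous periodic rates, Shargel and Chou \cite{SC} used the principal Floquet eigenvalue and its differentiability to prove the LDP for heat dissipation and entropy production; see \cite{BC2} for general currents. Chabane, Ch\'etrite and Verley \cite[Sec.~IV]{CCV}, taking the theorem of \cite{BCFG} as given, found the equation \eqref{HJ} for $\phi$ as an optimality condition and related it to the principal eigenvector. A different approach, which treats finite dimensional observables and expresses the rate functional through Markov bridges, is due to Renger \cite{Re}. The representation of $I$ as a supremum over $(\phi,F)$ is from \cite[Lemma 8.4]{BCFG}, and we reprove it. The passage from $\lambda$ to the LDP follows the scheme of G\"artner \cite{Ga} and Ellis \cite{El}; see \cite[Secs.~4.5, 4.6]{DZ} for infinite dimensional versions. In place of the usual analysis of exposed points we use a penalization, which is an elementary case of Ekeland's variational principle \cite{Ek}.

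\medskip

\noindent{\bf Outline of the paper}. Section \ref{sec_model} lists the assumptions, and Section \ref{sec_LDP} states the theorem and its consequences for time averages and currents. In Section \ref{sec_prel} we study $\lambda$ and compute its Legendre transform. The two bounds are proved in Sections \ref{sec_UB} and \ref{sec_LB}, and the consequences in Section \ref{sec_cor}.

\section{Markov chains with integrable time periodic rates}\label{sec_model}

Fix a finite set $V$ and $T_0>0$. Functions on $\cS:=\bbR/T_0\mathbb Z$ are identified with $T_0$-periodic functions on $\bbR$. The jump rates are measurable functions $r(y,z;\cdot):\cS\to[0,\infty)$, with $r(y,y;\cdot)=0$. We put
\[
r(y;t):=\sum_z r(y,z;t)\,,\qquad E:=\Bigl\{(y,z)\,:\,\int_0^{T_0}r(y,z;t)\,dt>0\Bigr\}\,.
\]

\noindent{\bf Assumptions}. \emph{Throughout the paper:
\begin{itemize}
\item[(H1)] each rate $r(y,z;\cdot)$ is integrable on $\cS$;
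\item[(H2)] any state can be reached from any other along edges of $E$.
\end{itemize}}

\medskip

Assumptions (A1)--(A4) of \cite{BCFG} imply (H1) and (H2), with the same set $E$. They also ask that the rates on $E$ be bounded, bounded away from zero and almost everywhere continuous, which we do not need.

Let $\bbP_{y,s}$ be the law of the chain $(X_t)_{t\geq s}$ started from $y$ at time $s$, let $\bbE_{y,s}$ be the expectation, and drop the index $s$ when $s=0$. Under $\bbP_{y_0,s}$, the probability that the jumps in $(s,T]$ occur at times $t_1<\dots<t_k$ and lead to the states $y_1,\dots,y_k$ is
\begin{equation}\label{law}
\exp\Bigl\{-\sum_{i=0}^k\int_{t_i}^{t_{i+1}}r(y_i;t)\,dt\Bigr\}\prod_{i=1}^k r(y_{i-1},y_i;t_i)\,dt_i\,,
\end{equation}
where $t_0:=s$ and $t_{k+1}:=T$.

\section{Large deviation principles}\label{sec_LDP}

\subsection{Extended empirical measure and flow}

Let $\cM_*$ be the space of pairs $(\mu,Q)$, where $\mu$ is a nonnegative measure of mass $T_0$ on $V\times\cS$ and $Q$ is a finite nonnegative measure on $E\times\cS$. It carries the product of the weak topologies.

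\begin{definition}
The extended empirical measure and flow form the random element $Z_n:=(\mu^{(n)},Q^{(n)})$ of $\cM_*$ given by
\[
\mu^{(n)}(f):=\frac1n\int_0^{nT_0}f(X_t,t)\,dt\,,\qquad
Q^{(n)}(g):=\frac1n\sum_{\substack{t\in(0,nT_0]:\\ X_{t-}\neq X_t}}g(X_{t-},X_t,t)\,.
\]
\end{definition}

For $\phi:V\times\cS\to\bbR$ and $(y,z)\in E$ we write $\nabla\phi(y,z,t):=\phi(z,t)-\phi(y,t)$. Regularity and integrability of functions always refer to the time variable.

\begin{definition}\label{def_L}
A pair $(\mu,Q)\in\cM_*$ belongs to $\Lambda$ if
\begin{itemize}
\item[(i)] $\mu=\mu_t\,dt$, where $\mu_t$ is a probability on $V$ for a.e.\ $t$;
\item[(ii)] $Q=Q_t\,dt$;
\item[(iii)] the continuity equation $\partial_t\mu_t+\div Q_t=0$ holds weakly, that is,
\begin{equation}\label{CE}
\mu(\partial_t\phi)+Q(\nabla\phi)=0\qquad\text{for all $C^1$ functions }\phi:V\times\cS\to\bbR\,;
\end{equation}
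\item[(iv)] for $(y,z)\in E$, $Q_t(y,z)=0$ for a.e.\ $t$ such that $\mu_t(y)=0$.
\end{itemize}
\end{definition}

For $q,p\geq0$ let
\begin{equation}\label{Phi}
\Phi(q,p):=\sup_{s\in\bbR}\bigl\{qs-p(e^s-1)\bigr\}\,.
\end{equation}
Thus $\Phi(q,p)=q\log(q/p)-q+p$ if $q,p>0$, while $\Phi(0,p)=p$, and $\Phi(q,0)=+\infty$ if $q>0$. We define
\begin{equation}\label{rate}
I(\mu,Q):=\begin{cases}
\displaystyle\sum_{(y,z)\in E}\int_0^{T_0}\Phi\bigl(Q_t(y,z),\mu_t(y)r(y,z;t)\bigr)\,dt&\text{if }(\mu,Q)\in\Lambda\,,\\
+\infty&\text{otherwise}\,.
\end{cases}
\end{equation}

\begin{theoremA}\label{main}
The functional $I$ is convex and good, i.e.\ its sublevel sets are compact. For every $x\in V$, every closed $\cC\subset\cM_*$ and every open $\cG\subset\cM_*$,
\begin{align}
&\varlimsup_{n\to\infty}\frac1n\log\bbP_x(Z_n\in\cC)\leq-\inf_{\cC}I\,,\label{UB}\\
&\varliminf_{n\to\infty}\frac1n\log\bbP_x(Z_n\in\cG)\geq-\inf_{\cG}I\,.\label{LB}
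\end{align}
\end{theoremA}

Under the assumptions of \cite{BCFG} this is Theorem 2 there. The proof occupies Sections \ref{sec_prel}--\ref{sec_LB}.

\begin{remark}\label{rem_iv}
Dropping condition (iv) from Definition \ref{def_L} does not change $I$, since $\Phi(q,0)=+\infty$ for $q>0$.
\end{remark}

\subsection{Time averages and currents}

The other two LDPs of \cite{BCFG}, Theorems 1 and 3 there, follow by contraction as in that paper. Let $E_s$ consist of the edges of $E$ and their reversals, and extend flows by zero to $E_s$. Put
\begin{align*}
\Pi(\mu,Q)&:=T_0^{-1}\bigl(\mu(\cdot,\cS),Q(\cdot,\cdot,\cS)\bigr)\,,\\
\mathcal J(Q)(y,z,dt)&:=Q(y,z,dt)-Q(z,y,dt)\,.
\end{align*}
Then $\Pi(Z_n)$ is the usual empirical measure and flow at time $nT_0$, and $J^{(n)}:=\mathcal J(Q^{(n)})$ is the extended empirical current. The latter takes values in the space of finite signed measures on $E_s\times\cS$ that are antisymmetric in $(y,z)$, with the weak topology.

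\begin{corollary}\label{cor}
For every $x\in V$ the following LDPs hold under $\bbP_x$, with good and convex rate functionals.
\begin{itemize}
\item[(a)] $\Pi(Z_n)$ satisfies the LDP with speed $nT_0$ and rate functional
\[
\bar I(\bar\mu,\bar Q)=T_0^{-1}\inf\bigl\{I(\mu,Q)\,:\,\Pi(\mu,Q)=(\bar\mu,\bar Q)\bigr\}\,.
\]
\item[(b)] $(\mu^{(n)},J^{(n)})$ satisfies the LDP with speed $n$. Its rate functional $\widehat I(\mu,J)$ is infinite unless $\mu$ satisfies Definition \ref{def_L}(i), $J=J_t\,dt$, and $\partial_t\mu_t(y)+\sum_zJ_t(y,z)=0$ weakly. In that case
\begin{equation}\label{rateJ}
\widehat I(\mu,J)=\sum_{(y,z)\in E_s}\int_0^{T_0}\Phi\bigl(Q_t^{J,\mu}(y,z),\mu_t(y)r(y,z;t)\bigr)\,dt\,,
\end{equation}
where
\[
Q_t^{J,\mu}(y,z):=\frac{J_t(y,z)+\sqrt{J_t(y,z)^2+4\mu_t(y)\mu_t(z)r(y,z;t)r(z,y;t)}}{2}\,.
\]
\end{itemize}
\end{corollary}

The sign conditions imposed on $J$ in \cite{BCFG} are contained in \eqref{rateJ}, whose integrand is infinite where $J_t(y,z)>0$ and $\mu_t(y)r(y,z;t)=0$.

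\section{Preliminary results}\label{sec_prel}

\subsection{Test functions}\label{sec_test}

Let $\cA\subset\cM_*$ be the set of pairs satisfying Definition \ref{def_L}(i), i.e.\ such that the time marginal of $\mu$ is the Lebesgue measure. It is closed and convex, it contains $Z_n$, and $I=+\infty$ outside it. It therefore suffices to prove Theorem \ref{main} with $\cA$ in place of $\cM_*$.

Let $\cU$ be the vector space of pairs $u=(f,g)$, with $f:V\times\cS\to\bbR$ integrable and $g:E\times\cS\to\bbR$ continuous. For $\zeta=(\mu,Q)\in\cA$ we set
\[
\la u,\zeta\ra:=\mu(f)+Q(g)\,.
\]
On $\cA$ we have $|\mu(f)|\leq\|f\|_{L^1}$. Approximating $f$ in $L^1$ by continuous functions, we see that $\la u,\cdot\ra$ is a uniform limit of continuous maps on $\cA$. Hence the maps $\la u,\cdot\ra$, $u\in\cU$, are continuous. They generate the topology of $\cA$, since those with $f$ continuous already do.

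\subsection{The principal eigenvalue}

Given $u=(f,g)\in\cU$ and $s\in[0,T_0]$, let
\begin{align*}
W_s(u)&:=\int_s^{T_0}f(X_t,t)\,dt+\sum_{\substack{t\in(s,T_0]:\\ X_{t-}\neq X_t}}g(X_{t-},X_t,t)\,,\\
K_s(y,z)&:=\bbE_{y,s}\bigl[e^{W_s(u)};\,X_{T_0}=z\bigr]\,.
\end{align*}
Let $A_t$ be the $V\times V$ matrix with entries
\[
A_t(y,y):=f(y,t)-r(y;t)\,,\qquad A_t(y,z):=r(y,z;t)e^{g(y,z,t)}\quad\text{for }(y,z)\in E\,,
\]
the other entries being zero. By (H1), $\alpha:=\sum_{y,z}\int_0^{T_0}|A_t(y,z)|\,dt$ is finite. By \eqref{law}, the paths with $k$ jumps contribute at most $e^\alpha\alpha^k/k!$ to $K_s(y,z)$, so $K_s(y,z)\leq e^{2\alpha}$. Conditioning on the first jump gives
\[
K_s(y,z)=e^{\int_s^{T_0}A_\tau(y,y)d\tau}\delta_{y,z}+\int_s^{T_0}e^{\int_s^tA_\tau(y,y)d\tau}\sum_{w\neq y}A_t(y,w)K_t(w,z)\,dt\,.
\]
Thus $s\mapsto K_s$ is absolutely continuous, $\partial_sK_s=-A_sK_s$ a.e., and $K_{T_0}$ is the identity. By uniqueness for linear differential equations with integrable coefficients, for an absolutely continuous $h:[0,T_0]\to\bbR^V$ we have
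\begin{equation}\label{FK}
\partial_th_t+A_th_t=0\ \text{ a.e.}\quad\Longleftrightarrow\quad h_t=K_th_{T_0}\ \text{ for all }t\,.
\end{equation}

The paths with no jump show that $K_t(y,y)>0$. Those with one jump show that $K_0(y,z)>0$ for $(y,z)\in E$, so $K_0$ is irreducible by (H2). The Perron--Frobenius theorem \cite[Thm.~8.4.4]{HJ} states that the spectral radius of an irreducible nonnegative matrix is a positive, algebraically simple eigenvalue, with a strictly positive eigenvector. We denote the spectral radius of $K_0$ by $e^{\lambda(u)}$.

\begin{lemma}\label{lem_PF}
The function $\lambda:\cU\to\bbR$ has the following properties.
\begin{itemize}
\item[(i)] For each $u\in\cU$ there is a constant $C_u\geq1$ such that, for all $n$ and $x$,
\begin{equation}\label{mom}
C_u^{-1}e^{n\lambda(u)}\leq\bbE_x\bigl[e^{n\la u,Z_n\ra}\bigr]\leq C_u\,e^{n\lambda(u)}\,.
\end{equation}
\item[(ii)] For $u_1,\dots,u_d\in\cU$, the map $\bbR^d\ni b\mapsto\lambda(\sum_ib_iu_i)$ is smooth.
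\item[(iii)] Let $u=(f,g)\in\cU$ and $c\in\bbR$. Then $c=\lambda(u)$ if and only if there is an absolutely continuous $\phi:V\times\cS\to\bbR$ such that, for all $y$ and a.e.\ $t$,
\begin{equation}\label{HJ}
\partial_t\phi(y,t)+f(y,t)+\sum_{z:(y,z)\in E}r(y,z;t)\bigl(e^{(g+\nabla\phi)(y,z,t)}-1\bigr)=\frac c{T_0}\,.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the Markov property and periodicity, the expectation equals $(K_0^n\mathbf 1)(x)$. Suppose that $K_0v=e^cv$ with $v$ strictly positive. From $v/\max v\leq\mathbf 1\leq v/\min v$ we get
\[
\frac{\min v}{\max v}\,e^{nc}\leq(K_0^n\mathbf 1)(x)\leq\frac{\max v}{\min v}\,e^{nc}\,.
\]
The Perron--Frobenius eigenvector gives \eqref{mom}. The same bounds show that such a $v$ exists only for $c=\lambda(u)$.

(ii) Since $W_0(u)$ is linear in $u$, the entries of $K_0$ are, as functions of $b$, Laplace transforms that are finite on all of $\bbR^d$. Hence they are smooth. The spectral radius depends continuously on the entries and is a simple root of the characteristic polynomial, so it is smooth by the implicit function theorem.

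(iii) For $t\in[0,T_0]$ substitute $h_t(y)=\exp\{\phi(y,t)-ct/T_0\}$. Multiplied by $h_t(y)$, equation \eqref{HJ} becomes $\partial_th_t+A_th_t=0$, while the periodicity of $\phi$ becomes $h_0=e^ch_{T_0}$. Now use \eqref{FK} and the fact that $K_t$ preserves strict positivity. The solutions $\phi$ then correspond to the strictly positive vectors $v=h_{T_0}$ with $K_0v=e^cv$, and these exist exactly when $c=\lambda(u)$.
\end{proof}

\subsection{The rate functional as a Legendre transform}

\begin{proposition}\label{prop_dual}
For every $\zeta\in\cA$,
\begin{equation}\label{dual}
I(\zeta)=\sup_{u\in\cU}\bigl\{\la u,\zeta\ra-\lambda(u)\bigr\}\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $\zeta=(\mu,Q)$ and $Q^\mu(y,z,dt):=\mu_t(y)r(y,z;t)\,dt$. Given $u=(f,g)$, let $\phi$ solve \eqref{HJ} with $c=\lambda(u)$, and put $F:=g+\nabla\phi$. Integrating \eqref{HJ} against $\mu$, which has mass $T_0$, we get
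\[
\mu(\partial_t\phi)+\mu(f)+Q^\mu(e^F-1)=\lambda(u)\,.
\]
Since $Q(g)=Q(F)-Q(\nabla\phi)$, this is \eqref{key}. Conversely, take any absolutely continuous $\phi$ and any continuous $F$. Put $g:=F-\nabla\phi$ and define $f$ by \eqref{HJ} with $c=0$. Then $u=(f,g)\in\cU$, and $\lambda(u)=0$ by Lemma \ref{lem_PF}(iii), so \eqref{key} holds again. The right hand side of \eqref{dual} therefore equals
\begin{equation}\label{split}
\sup_F\bigl\{Q(F)-Q^\mu(e^F-1)\bigr\}+\sup_\phi\bigl\{-\mu(\partial_t\phi)-Q(\nabla\phi)\bigr\}\,,
\end{equation}
where both suprema are nonnegative.

The expression in the second supremum is linear in $\phi$. It is continuous for the norm $\|\phi\|_\infty+\|\partial_t\phi\|_{L^1}$, in which the $C^1$ functions are dense. So this supremum is $0$ if \eqref{CE} holds, and $+\infty$ otherwise.

In the first supremum we may allow all bounded Borel functions $F$, since each is the $(Q+Q^\mu)$-a.e.\ limit of a uniformly bounded sequence of continuous functions. If $Q$ charges a Lebesgue null set $B$, the functions $F=k\mathbf 1_B$ show that the supremum is $+\infty$. Otherwise $Q=Q_t\,dt$. With $q:=Q_t(y,z)$ and $p:=\mu_t(y)r(y,z;t)$, we then have by \eqref{Phi}
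\begin{align*}
Q(F)-Q^\mu(e^F-1)&=\sum_{(y,z)\in E}\int_0^{T_0}\bigl[qF-p(e^F-1)\bigr]\,dt\\
&\leq\sum_{(y,z)\in E}\int_0^{T_0}\Phi(q,p)\,dt\,.
\end{align*}
Let $F_k$ be $\log(q/p)\in[-\infty,+\infty]$ truncated at $\pm k$, where $0/0:=1$. It maximizes $qs-p(e^s-1)$ over $|s|\leq k$. Hence for $F=F_k$ the integrand is nonnegative and increases to $\Phi(q,p)$ as $k\to\infty$. By monotone convergence, the first supremum equals the last sum. In view of Remark \ref{rem_iv}, \eqref{split} equals $I(\mu,Q)$.
\end{proof}

\section{Proof of Theorem \ref{main}: upper bound \eqref{UB}, convexity and goodness of $I$}\label{sec_UB}

For $\ell\in\bbR$ and $u\in\cU$ consider the closed set
\[
\cH_u:=\bigl\{\zeta\in\cA\,:\,\la u,\zeta\ra\leq\lambda(u)+\ell\bigr\}\,.
\]
By \eqref{dual}, $I$ is convex and $\{I\leq\ell\}=\bigcap_u\cH_u$. For $u_0:=(0,1)$ the inequality defining $\cH_{u_0}$ bounds the mass of $Q$. Since $V\times\cS$ and $E\times\cS$ are compact, $\cH_{u_0}$ is compact. Hence $I$ is good.

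Now let $\cC\subset\cA$ be closed and let $\ell<\inf_\cC I$. Then $\cC\cap\bigcap_u\cH_u=\emptyset$. By the compactness of $\cH_{u_0}$, there are $u_1,\dots,u_k$ with $\cC\cap\cH_{u_0}\cap\dots\cap\cH_{u_k}=\emptyset$. Chebyshev's inequality and \eqref{mom} give
\[
\bbP_x(Z_n\in\cC)\leq\sum_{i=0}^k\bbP_x\bigl(\la u_i,Z_n\ra>\lambda(u_i)+\ell\bigr)\leq e^{-n\ell}\sum_{i=0}^kC_{u_i}\,.
\]
Letting $n\to\infty$ and then $\ell\uparrow\inf_\cC I$ proves \eqref{UB}.\qed

\section{Proof of Theorem \ref{main}: lower bound \eqref{LB}}\label{sec_LB}

Let $\cG\subset\cA$ be open and let $\zeta\in\cG$ with $I(\zeta)<\infty$. By Section \ref{sec_test} there are $u_1,\dots,u_d\in\cU$ and $\delta>0$ such that $Z_n\in\cG$ whenever all the variables
\[
Y_{n,i}:=\la u_i,Z_n\ra-\la u_i,\zeta\ra\,,\qquad i=1,\dots,d\,,
\]
lie in $(-2\delta,2\delta)$. For $b\in\bbR^d$ put
\[
L(b):=\lambda\Bigl(\sum_ib_iu_i\Bigr)-\sum_ib_i\la u_i,\zeta\ra\,.
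\]
By Lemma \ref{lem_PF} and Proposition \ref{prop_dual}, $L$ is smooth and, for each fixed $b$,
\begin{equation}\label{L}
\bbE_x\bigl[e^{nb\cdot Y_n}\bigr]=e^{nL(b)+O(1)}\,,\qquad L(b)\geq-I(\zeta)\,.
\end{equation}

Since $L$ is bounded below, the function $L(b)+\delta\sum_i|b_i|$ attains its minimum at some $a\in\bbR^d$. Let $m_i:=\partial_iL(a)$. Minimality in the $i$-th variable gives
\[
|m_i|\leq\delta\,,\qquad a_im_i=-\delta|a_i|\,.
\]
On the event $B_n:=\{|Y_{n,i}-m_i|<\delta\text{ for all }i\}$ we thus have $|Y_{n,i}|<2\delta$ and $a_iY_{n,i}\leq a_im_i+\delta|a_i|=0$ for all $i$. Therefore
\begin{equation}\label{low}
\bbP_x(Z_n\in\cG)\geq\bbE_x\bigl[e^{na\cdot Y_n};\,B_n\bigr]=e^{nL(a)+O(1)}-\bbE_x\bigl[e^{na\cdot Y_n};\,B_n^c\bigr]\,.
\end{equation}

It remains to bound the last term. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\bbR^d$ and let $s>0$. On $B_n^c$ we have $\sigma(Y_{n,i}-m_i)\geq\delta$ for some $i$ and some $\sigma=\pm1$. Hence, by \eqref{L},
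\begin{align*}
\bbE_x\bigl[e^{na\cdot Y_n};\,B_n^c\bigr]
&\leq\sum_{i,\sigma}\bbE_x\bigl[e^{na\cdot Y_n+ns[\sigma(Y_{n,i}-m_i)-\delta]}\bigr]\\
&=\sum_{i,\sigma}e^{n[L(a+s\sigma\mathbf e_i)-s\sigma m_i-s\delta]+O(1)}\,.
\end{align*}
As $s\downarrow0$, each of the $2d$ brackets in the last line equals $L(a)-s\delta+o(s)$. Fix $s$ so small that all of them are strictly less than $L(a)$. The last term in \eqref{low} is then $o(e^{nL(a)})$, and so
\[
\varliminf_{n\to\infty}\frac1n\log\bbP_x(Z_n\in\cG)\geq L(a)\geq-I(\zeta)\,.
\]
Optimizing over $\zeta\in\cG$ proves \eqref{LB} and completes the proof of Theorem \ref{main}.\qed

\section{Proof of Corollary \ref{cor}}\label{sec_cor}

By the contraction principle \cite[Thm.~4.2.1]{DZ}, a continuous map between Hausdorff spaces carries an LDP with good rate functional $I$ to an LDP whose rate functional is good and is the infimum of $I$ over the fibers. The maps $\Pi$ and $\mathcal J$ are continuous, and their linearity preserves the convexity of the rate functional. This proves (a), and it proves (b) with
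\[
\widehat I(\mu,J)=\inf\bigl\{I(\mu,Q)\,:\,\mathcal J(Q)=J\bigr\}\,.
\]
By Definition \ref{def_L} this infimum is infinite unless the three conditions in (b) hold, so we assume them.

Given $p,p'\geq0$ and $j\in\bbR$, consider $\Phi(q,p)+\Phi(q',p')$ on the half-line $q,q'\geq0$, $q-q'=j$. Exactly one point of the half-line satisfies $qq'=pp'$, namely the one with $q=\frac12\bigl(j+\sqrt{j^2+4pp'}\bigr)$. This point is a minimizer. Indeed, if $pp'>0$, the function is convex with derivative $\log\frac{qq'}{pp'}$. If $pp'=0$, all other points have $q,q'>0$ and give $+\infty$.

Applying this at each time to each pair of opposite edges, we see that $\widehat I(\mu,J)$ is at least the right hand side of \eqref{rateJ}. If the latter is finite, then $Q_t^{J,\mu}$ vanishes a.e.\ on $E_s\setminus E$. It is also integrable, because $q\leq|j|+p+p'$. Thus $Q_t^{J,\mu}\,dt$ is a flow with current $J$, and it attains the bound.\qed

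\begin{thebibliography}{99}

\bibitem{BC1} A.C. Barato, R. Chetrite, \emph{A formal view on level 2.5 large deviations and fluctuation relations}. J. Stat. Phys. {\bf 160}, 1154--1172 (2015). arXiv:1408.5033.

\bibitem{BC2} A.C. Barato, R. Chetrite, \emph{Current fluctuations in periodically driven systems}. J. Stat. Mech., 053207 (2018). arXiv:1802.09896.

\bibitem{BCFG} L. Bertini, R. Chetrite, A. Faggionato, D. Gabrielli, \emph{Level 2.5 large deviations for continuous time Markov chains with time periodic rates}. Ann. Henri Poincar\'e {\bf 19}, 3197--3238 (2018). arXiv:1710.08001.

\bibitem{BFG} L. Bertini, A. Faggionato, D. Gabrielli, \emph{Large deviations of the empirical flow for continuous time Markov chains}. Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 51}, 867--900 (2015). arXiv:1210.2004.

\bibitem{CCV} L. Chabane, R. Ch\'etrite, G. Verley, \emph{Periodically driven jump processes conditioned on large deviations}. J. Stat. Mech., 033208 (2020). arXiv:1910.12912.

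\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large deviations techniques and applications}. Second edition, Springer, New York (1998).

\bibitem{Ek} I. Ekeland, \emph{On the variational principle}. J. Math. Anal. Appl. {\bf 47}, 324--353 (1974).

\bibitem{El} R.S. Ellis, \emph{Large deviations for a general class of random vectors}. Ann. Probab. {\bf 12}, 1--12 (1984).

\bibitem{Ga} J. G\"artner, \emph{On large deviations from the invariant measure}. Theory Probab. Appl. {\bf 22}, 24--39 (1977).

\bibitem{HJ} R.A. Horn, C.R. Johnson, \emph{Matrix analysis}. Second edition, Cambridge University Press, Cambridge (2013).

\bibitem{Re} D.R.M. Renger, \emph{Markov-bridge representation of ergodic large-deviation principles}. arXiv:2407.00216 (2024).

\bibitem{SC} B.H. Shargel, T. Chou, \emph{Fluctuation theorems for entropy production and heat dissipation in periodically driven Markov chains}. J. Stat. Phys. {\bf 137}, 165--188 (2009). arXiv:0907.4727.

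\end{thebibliography}

\end{document}
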